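# A short proof of distributed MSO model checking on graphs of bounded treedepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Fraigniaud, Montealegre, Rapaport and Todinca proved that, on networks of treedepth at most $d$, every MSO sentence can be decided in $O(2^{2d})$ CONGEST rounds, and every MSO optimization problem can be solved in a number of rounds independent of the size of the network. We give a short proof from the definitions. It uses no tree decompositions, graph grammars or leader-election subroutine, and it does not invoke Courcelle's theorem in any form. One flooding rule builds a spanning tree, and one recurrence handles both quantifiers and optimization. Pipelining the flooding rule improves the decision bound to $O(2^d)$, which is optimal.

## 1. Introduction

### Setting

The network is a connected simple graph $G=(V,E)$ whose $n$ nodes have distinct $O(\log n)$-bit identifiers. In each round of the CONGEST model, every node sends a message of $O(\log n)$ bits to each neighbour. Local computation is unrestricted. Vertices and edges may carry labels from a fixed finite set and integer weights of $O(\log n)$ bits. A node initially knows its identifier, a parameter $d\ge0$, and the labels and weights of itself and its incident edges. An algorithm *decides* a property if all nodes accept exactly when the property holds.

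MSO formulas quantify over vertices, edges, vertex sets and edge sets. Their atoms are equality, membership, adjacency, incidence and label tests.

We use the standard recursive definition of treedepth [11]. Only the empty graph has treedepth $0$. For $d\ge1$, we have $\mathrm{td}(G)\le d$ if and only if every connected component $C$ has a vertex $v$ with $\mathrm{td}(C-v)\le d-1$.

**Theorem 1** (Fomin et al. [1]).

**(a)** *For every MSO sentence $\varphi$ there is a CONGEST algorithm that, for every $G$ and $d$, decides whether $G\models\varphi$, or reports "large treedepth" if $\mathrm{td}(G)>d$, in $O(2^{2d})$ rounds.*

**(b)** *For every MSO formula $\varphi(S)$, with $S$ a vertex-set or edge-set variable, there is a CONGEST algorithm that, for every $G$ and $d$, selects a maximum-weight set $S$ with $G\models\varphi(S)$ (or finds that none exists), or reports "large treedepth" if $\mathrm{td}(G)>d$, in $g(d,\varphi)$ rounds for some function $g$.*

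Message size is counted as in [1]. In (a), a message holds $O(\log n)$ bits plus a constant number of bits depending on $d$ and $\varphi$. This constant is the $\log|\mathcal C|$ of [1], and the appendix shows that no algorithm can avoid it. Part (b) needs no such term.

### Previous work

The proof in [1] has five stages:

1. Build an elimination tree by up to $2^d$ successive leader elections in the components of the remaining graph.
2. Convert it to a tree decomposition and distribute the bags.
3. Rewrite the decomposition in a grammar of graphs glued along terminals.
4. Invoke the Borie–Parker–Tovey form of Courcelle's theorem [2], which supplies finitely many classes compatible with gluing.
5. Derive dynamic programs for decision and optimization.

I know of no simpler proof and no better round bound. Later work treats MSO on bounded treewidth in $\tilde O(D)$ rounds, again using [2], and first-order logic on bounded expansion in $O(D+\log n)$ rounds, where $D$ is the diameter [3, 4]. These bounds depend on $n$, so they do not give Theorem 1.

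### What is new

Sections 2–4 prove Theorem 1 without using any outside result. We still compute upwards in a depth-first search tree, but two changes remove the machinery above.

* **The tree has a closed description.** Each node keeps the lexicographically greatest path it has seen that ends at itself. This replaces stages 1 and 2.
* **We induct on the formula directly in the network.** Only the set of messages has to be bounded. Rules may differ between nodes and read all children at once, so no algebra of gluing operations is needed. Each vertex and edge has one owner, so there are no shared terminals to keep consistent and no weights counted twice. A quantifier is then just optimization with zero weights. This replaces stages 3–5.

Our algorithms are deterministic. They report "large treedepth" exactly when $\mathrm{td}(G)>d$, and then every node reports it. Section 5, which is not needed for Theorem 1, adds a new bound.

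**Theorem 2.** *Theorem 1(a) holds with $O(2^d)$ rounds, and some first-order sentence requires $\Omega(2^d)$ rounds.*

**Credit for ideas.** Collin and Dolev [5] used lexicographically extreme paths from a given root for self-stabilizing depth-first search. Handling quantifiers by a subset construction is the classical method for tree automata [6, 7]. Weighted versions appear in [2, 8], and Grumbach and Wu [9] ran such automata in networks. The pipelining in Section 5 resembles the spreading of identifiers in [10].

## 2. The tree

Put $L=2^d$. Paths are simple and are written as sequences of identifiers. We write $|P|$ for the number of vertices of $P$.

If $\mathrm{td}(G)\le d$, every path has fewer than $L$ vertices. Indeed, the path lies in one component, and the vertex deleted from that component splits it into at most two paths. By induction it has at most $2(2^{d-1}-1)+1$ vertices.

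Compare sequences in dictionary order, a proper prefix being smaller. Two paths are *nested* if one is a prefix of the other. If a path $P$ ends at a neighbour of $v$, let $P\triangleright v$ be the sequence $Pv$ cut after the first occurrence of $v$. This is a path ending at $v$. Define

$$M_v=\text{the greatest path of $G$ that ends at } v.$$

**Lemma 3.** *If $uv\in E$, then $M_u$ and $M_v$ are nested.*

*Proof.* Otherwise they first differ at some position $i$, where, say, $M_u$ has the larger entry. The first $i-1$ entries of $M_u$ are non-final entries of $M_v$, so none of them is $v$. Hence $M_u\triangleright v$ keeps the first $i$ entries of $M_u$ and exceeds $M_v$, a contradiction. ∎

Call a family $(P_v)_{v\in V}$ *consistent* if each $P_v$ is a path ending at $v$ and adjacent vertices have nested paths. By connectivity, all paths of a consistent family start at the same vertex $r$. For $v\ne r$, call the penultimate vertex $u$ of $P_v$ the *parent* of $v$. Since $P_u$ is nested with $P_v$ and ends at $u$, we have $P_v=P_u\,v$.

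The parents therefore form a spanning tree of $G$ rooted at $r$, in which $P_v$ is the path from $r$ to $v$. Consistency says that **every edge of $G$ joins a vertex to one of its ancestors**. We call $|P_v|$ the *depth* of $v$.

**Lemma 4.** *In $O(L^2)$ rounds, either all nodes learn that $\mathrm{td}(G)>d$, or they obtain a consistent family with $|P_v|\le L$ for all $v$, each node knowing its own path and those of its neighbours.*

*Proof.* Start with $P_v=(v)$ and repeat the following step $L$ times.

> Every node $v$ sends $P_v$ to its neighbours, using $L$ rounds. It then replaces $P_v$ by the greatest path with at most $L$ vertices among $P_v$ and the paths $P_u\triangleright v$, where $uv\in E$.

Then exchange paths once more. A node raises an *alarm* if its path is not nested with that of some neighbour. If there is no alarm, the family is consistent.

Suppose $\mathrm{td}(G)\le d$, so that the length limit never applies. The family $(M_v)$ is consistent by Lemma 3, so each $M_v$ is either $(v)$ or $M_u\,v$ for a neighbour $u$. By induction, $P_v=M_v$ after $|M_v|-1$ steps and ever after. Hence there is no alarm. An alarm therefore proves that $\mathrm{td}(G)>d$.

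Finally, flood the alarms for $2L$ rounds. If there is an alarm, this informs every node $v$. Indeed, let $z$ be a node nearest to $v$ among those that raised one. Consecutive nodes on a shortest $v$–$z$ path hold nested paths, so $P_v$ and $P_z$ start at the same vertex. Thus $\mathrm{dist}(v,z)<2L$. ∎

## 3. The formula

Fix a tree given by Lemma 4, and put $U=V\cup E$. Node $v$ *owns* the set $U_v$ consisting of $v$ and its edges to its ancestors. The sets $U_v$ partition $U$. Let $D_v$ be the set of elements owned by $v$ and its descendants. Then $D_r=U$, and $D_v$ is the disjoint union of $U_v$ and the sets $D_c$ for the children $c$ of $v$.

### Syntax

We may assume that all variables range over subsets of $U$, and that formulas are built with $\neg,\wedge,\exists$ from two atoms:

* $\mathrm{one}(X,Y)$, meaning $|X\cap Y|=1$;
* $\mathrm{inc}(X,Y)$, meaning that some edge in $Y$ has an endpoint in $X$.

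An argument is a variable or one of the given sets: $V$, $E$ or a label class.

To translate an MSO formula, rewrite adjacency of $x,y$ as $x\ne y\wedge\exists e\,(\mathrm{inc}(x,e)\wedge\mathrm{inc}(y,e))$. Represent each element by a set $X$ satisfying $\mathrm{one}(X,X)$. Equality, membership and label tests then become $\mathrm{one}$ atoms. Restrict each variable, free or bound, by $X\subseteq V$ or $X\subseteq E$, where $X\subseteq Y$ abbreviates $\forall Z\,(\mathrm{one}(Z,Z)\wedge\mathrm{one}(Z,X)\to\mathrm{one}(Z,Y))$.

### Sweeps

A *sweep* for a formula $\psi(X_1,\dots,X_k)$ consists of a finite alphabet $A$, a set of *accepting* letters, and a rule $f_v$ for each node $v$. Given $X_1,\dots,X_k\subseteq U$, node $v$ has the input $x_v=(X_i\cap U_v)_{i\le k}$. From the leaves upwards, each node computes the letter

$$a_v=f_v\big(x_v,\ (a_c)_{c\text{ child of }v}\big)\in A$$

and sends it to its parent. We require that:

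* for all $X_1,\dots,X_k$, the letter $a_r$ is accepting if and only if $G\models\psi(X_1,\dots,X_k)$;
* $A$ and its accepting letters are computable from $\psi$ and $L$ alone;
* $v$ can compute $f_v$ from $\psi$, $L$ and what it knows after Lemma 4.

### The recurrence

Take a sweep for $\psi(X_1,\dots,X_k,S)$. Fix $X_1,\dots,X_k$ and weights $w:U\to\mathbb Z$. The letter $a_v$ depends on $S$ only through $S\cap D_v$. For $a\in A$, define

$$T_v(a)=\max\{\,w(S): S\subseteq D_v \text{ and $S$ gives } a_v=a\,\},\qquad \max\emptyset=-\infty.$$

Choosing $S\subseteq D_v$ means choosing a set $s\subseteq U_v$ and, independently, a subset of $D_c$ for each child $c$. Group these choices by the tuple $b=(b_c)_c$ of letters that the children send. This gives

$$T_v(a)=\max\Big\{\,w(s)+\sum_c T_c(b_c)\ :\ s\subseteq U_v,\ \ b_c\in A\text{ for all }c,\ \ f_v\big((x_v,s),b\big)=a\Big\}.\tag{1}$$

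So $v$ can compute its table $T_v$ from its own data and the tables of its children.

**Lemma 5.** *Every formula has a sweep.*

*Proof.* We use induction on the formula. Rules ignore variables that do not occur in it.

*Case $\mathrm{one}(X,Y)$.* Take $A=\{0,1,2\}$ and $a_v=\min\{2,\ |X\cap Y\cap U_v|+\sum_c a_c\}$. The accepting letter is $1$.

*Case $\mathrm{inc}(X,Y)$.* The letters are the subsets of $\{0,\dots,L\}$. Node $v$ forms the union $B$ of its children's letters and adds to it the depths of both endpoints of every edge in $Y\cap U_v$. If its own depth is in $B$, it removes that number and, if also $v\in X$, adds $0$. The resulting set is $a_v$.

An endpoint of an edge is the edge's owner or an ancestor of the owner. So its depth travels upwards until it reaches precisely that endpoint, where it is removed. Hence $v$ finds its own depth in $B$ if and only if $v$ is an endpoint of an edge in $Y$. The accepting letters are those containing $0$.

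*Case $\neg\psi$.* Exchange accepting and non-accepting letters.

*Case $\psi\wedge\psi'$.* Run both sweeps, sending pairs of letters. A pair is accepting if both its entries are.

*Case $\exists S\,\psi$.* Take a sweep for $\psi$ with alphabet $A$, and put $w=0$. Every table $T_v$ then lies in the finite set $\{0,-\infty\}^A$. Use this set as the new alphabet and (1) as the new rule. The formula holds if and only if $T_r(a)=0$ for some accepting $a\in A$, and this condition defines the new accepting letters. ∎

## 4. Proof of Theorem 1

Run Lemma 4, which takes $O(L^2)=O(2^{2d})$ rounds. If there is an alarm, all nodes report "large treedepth".

Otherwise the nodes can evaluate any sentence in $2L$ more rounds. They run its sweep level by level, and the root sends the verdict down the tree. Each message of the sweep is one letter, from an alphabet depending only on $d$ and the sentence.

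First evaluate "$\mathrm{td}(G)\le d$", and report "large treedepth" if it is false. The definition of treedepth is itself such a sentence, $\tau_d(V)$. Here $\tau_0(X)$ says $X=\emptyset$, and $\tau_{i+1}(X)$ says that every component $Y$ of $G[X]$ has a vertex $y$ with $\tau_i(Y\setminus\{y\})$. This is MSO, because a component is a minimal nonempty subset of $X$ with no edge to the rest of $X$.

**(a)** Evaluate $\varphi$.

**(b)** Take a sweep for $\varphi(S)$, with alphabet $A$. Compute the tables $T_v$ upwards by (1), now with the true weights. If $T_r(a)=-\infty$ for every accepting $a$, the root announces that there is no solution. Otherwise it takes as its *target* an accepting letter that maximizes $T_r$.

A node $v$ with target $a$ picks a pair $(s,b)$ attaining the maximum in (1). It selects the elements of $s$ and gives each child $c$ the target $b_c$. By induction from the leaves, the set selected within $D_v$ has weight $T_v(a)$ and gives $a_v=a$. At the root, this says that the selected set is an optimal solution. In one more round, the owner of each selected edge informs the other endpoint.

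A table has $|A|$ entries of $O(\log n)$ bits each. Splitting all tables and letters into $O(\log n)$-bit messages therefore gives a number of rounds bounded in terms of $d$ and $\varphi$. ∎

This completes the proof of Theorem 1.

## 5. The optimal number of rounds: proof of Theorem 2

**Upper bound.** In part (a), only the repeated step of Lemma 4 takes more than $O(L)$ rounds. We replace it by a process that sends one identifier per step.

Each node $v$ holds a sequence $s_v$, initially $(v)$. The *offer* of a neighbour $u$ to $v$ is formed as follows: take $s_u$, append $v$ if $s_u$ ends at $u$, and cut after the first occurrence of $v$ if there is one. Each step is:

> Every node $v$ announces $s_v$. If its greatest offer exceeds $s_v$, it replaces $s_v$ by the shortest prefix of that offer that exceeds $s_v$.

The new sequence is a prefix of the old one followed by one entry. It can thus be announced in one round, by its length and its last entry.

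If $s_u$ is a prefix of a path $Q$ ending at $u$, its offer to $v$ is a prefix of $Q\triangleright v$. By induction, $s_v$ and all offers to $v$ are prefixes of paths ending at $v$, so they are at most $M_v$. Any sequence lying between a prefix $N$ of $M_v$ and $M_v$ itself begins with $N$. Since $s_v$ never decreases, once it begins with $N$ it always does.

*Claim. For $0\le i\le|M_v|$, after step $|M_v|+i$ the sequence $s_v$ begins with the prefix $N$ of $M_v$ of length $i$.*

We use induction on $t=|M_v|+i$. The claim is clear if $i=0$ or $M_v=(v)$. Otherwise $M_v=M_u\,v$ for a neighbour $u$. After step $t-1$, the sequence $s_v$ begins with the first $i-1$ entries of $N$, and $s_u$ begins with the first $\min(i,|M_u|)$ entries of $M_u$.

If $i\le|M_u|$, then $s_u$ begins with $N$, and $N$ does not contain $v$. If $i=|M_v|$, then $s_u=M_u$, because $s_u\le M_u$. In both cases the offer of $u$ begins with $N$. The greatest offer lies between $N$ and $M_v$, so it also begins with $N$. If $s_v$ does not yet begin with $N$, then $s_v<N$, while no proper prefix of $N$ exceeds $s_v$. So step $t$ sets $s_v=N$. This proves the claim.

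After $2L$ steps, put $P_v=s_v$ if $s_v$ ends at $v$ and has at most $L$ entries, and put $P_v=(v)$ otherwise. Each $P_v$ is a path with at most $L$ vertices ending at $v$. If $\mathrm{td}(G)\le d$, the claim gives $P_v=M_v$ for all $v$. The final exchange, test and flooding of Lemma 4 therefore apply unchanged. They take $O(L)$ rounds.

**Lower bound.** This is the usual argument on long paths, as in [1]. Let $d\ge4$ and $n=2^d-1$. Take the path $v_1\dots v_n$. *Fork* its left end by replacing the edge $v_1v_2$ with $v_1v_3$, and define a fork at the right end symmetrically. Every tree with fewer than $2^d$ vertices has treedepth at most $d$, by repeatedly deleting centroids.

The sentence "at most one vertex has degree 3" holds in both trees with one fork and fails in the tree with two. For the first $\lfloor n/2\rfloor-3$ rounds, every node of the last tree behaves exactly as in one of the first two. An algorithm that stops within this time would accept the last tree at every node. ∎

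All nodes receive the same report, so they need not know $d$ in advance. Trying $d=1,2,\dots$ decides $\varphi$ in $O(2^{\mathrm{td}(G)})$ rounds.

## Appendix. The additive constant in the message size is necessary

**Proposition 6.** *Some first-order sentence cannot be decided deterministically on graphs of treedepth at most $d$ in $O(2^{2d})$ rounds with $O(\log n)$-bit messages, if both hidden constants are independent of $d$.*

*Proof.* Let $K$ be the set of all $2^{2^k}$ families of subsets of $\{1,\dots,k\}$. For $\mathcal A\subseteq K$ with $|\mathcal A|=|K|/2$, build a graph $H_{\mathcal A}$ as follows. A hub is adjacent to vertices $p_1,\dots,p_k$ and to a vertex $x_F$ for each $F\in K$. For each $I\in F\in K$, a vertex $y_{F,I}$ is adjacent to $x_F$ and to the $p_i$ with $i\in I$. Mark $x_F$ if $F\in\mathcal A$.

Form $G(\mathcal A,\mathcal B)$ by joining disjoint copies of $H_{\mathcal A}$ and $H_{\mathcal B}$ with $k$ edges between corresponding vertices $p_i$. Encode the side, kind and mark of each vertex by attaching between 1 and 10 leaves to it. Give the two sides identifiers from fixed disjoint ranges. The treedepth is at most $d=2k+5$, and $\log n=O(2^k)$.

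Say that two $y$-vertices on opposite sides *match* if their neighbourhoods meet the same joining edges. Say that two $x$-vertices on opposite sides *match* if each $y$-neighbour of either matches a $y$-neighbour of the other. The statement "matching $x$-vertices are both marked or both unmarked" is a first-order sentence independent of $k$. It holds if and only if $\mathcal A=\mathcal B$.

An algorithm as in the proposition would send only $2^{O(k)}$ bits across the joining edges, whereas there are at least $2^{|K|/2}$ choices of $\mathcal A$. For large $k$, some $G(\mathcal A,\mathcal A)$ and $G(\mathcal B,\mathcal B)$ with $\mathcal A\ne\mathcal B$ thus have identical traffic on those edges. Then every node accepts $G(\mathcal A,\mathcal B)$, a contradiction. ∎
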